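# Sharp global stability for composite torsion, and the outer domains of the two-phase Serrin problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallina's thesis studies two-phase media near a pair of concentric balls. We replace its two local results by global ones. First, we prove a quadratic stability inequality for the torsional rigidity. It holds for all open sets and all measurable conductivities, with a constant depending only on the dimension. Second, we show that a domain is the outer domain of a solution of the two-phase Serrin problem, for some contrast, if and only if its boundary is analytic.

## 1. Known results and new results

Throughout, $N\ge2$, $\omega=|B_1|$, and $P(\cdot)$ denotes perimeter.

### 1.1 Torsional rigidity

Let $\Omega\subset\mathbb R^N$ be open with $|\Omega|=\omega$. Let $\sigma>0$ be measurable, with $\sigma$ and $1/\sigma$ bounded. Let $\sigma^*$ be its symmetric decreasing rearrangement on $B_1$. Put
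$$E(\sigma,\Omega)=\max_{v\in H^1_0(\Omega)}\Big\{2\int v-\int\sigma|\nabla v|^2\Big\},\qquad \delta=1-\frac{E(\sigma,\Omega)}{E(\sigma^*,B_1)}.$$
In the two-phase case, $\sigma=\sigma_c$ on a core $D$ and $\sigma=\sigma_s$ on $\Omega\setminus D$.

The following is known.

- Cavallina [C1, Theorems 1–2], [C2] computed the first and second variations at concentric balls. In that sense they are a local maximum if $\sigma_c\ge\sigma_s$, and a saddle otherwise.
- The inequality $\delta\ge0$ follows from the symmetrization theory of Alvino and Trombetti [AT].
- For constant $\sigma$, Brasco, De Philippis and Velichkov [BDV] proved $\delta\ge c_N\inf_y|\Omega\triangle B_1(y)|^2$. Guerra, Machado and Ramos [GMR] made the constant computable. Acampora, Lamboley and Mazari-Fouquer [ALM] treated variable sources, still for the Laplacian.
- The limit $\sigma_c=\infty$ is the Pólya–Weinstein inequality for multiply connected domains. Amato and Barbato [AB] proved a stability estimate for it, using a quantitative Pólya–Szegő inequality.

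I know of no global quadratic estimate for nonconstant $\sigma$, and of no estimate uniform in $\sigma$.

**Theorem A.** *There is $c_N>0$, depending only on $N$, with the following properties.*

*(a) For all $\Omega$ and $\sigma$ as above, with $1/\sigma$ and $1/\sigma^*$ extended by zero,*
$$\delta\ge c_N\inf_{y\in\mathbb R^N}\Big\{|\Omega\triangle B_1(y)|^2+\frac{\|1/\sigma-1/\sigma^*(\cdot-y)\|_{L^1}^2}{\|1/\sigma\|_\infty^2}\Big\}.$$

*(b) In the two-phase case with $\sigma_c>\sigma_s$, for every measurable $D\subset\Omega$ with $|D|=\omega R^N$ and $0<R<1$,*
$$\delta\ge c_N\inf_{y\in\mathbb R^N}\Big\{|\Omega\triangle B_1(y)|^2+\Big(1-\frac{\sigma_s}{\sigma_c}\Big)R^{2-N}|D\triangle B_R(y)|^2\Big\}.$$
*Neither exponent $2$ in (b) can be lowered. For $R\le1/3$, the weight $(1-\sigma_s/\sigma_c)R^{2-N}$ has the optimal order as $R\to0$ or $\sigma_s/\sigma_c\to1$.*

For constant $\sigma$, part (a) is the inequality of [BDV]. Letting $\sigma_c\to\infty$ in (b) gives a quadratic Pólya–Weinstein inequality. If $\sigma_c<\sigma_s$, part (b) applies with the phases exchanged. So in the saddle case it gives stability of the true maximizer, which has the core material in an outer shell.

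The idea of differentiating the asymmetry of level sets with respect to their volume radius comes from [GMR]. They use moving centres, the Fusco–Julin inequality and a reduction to bounded sets. Lemma 1 below needs none of these. It also requires only $L^1$ control of the errors, which allows discontinuous $\sigma$.

### 1.2 The two-phase Serrin problem

Fix $\beta\ge0$ and $\alpha\in(0,1)$. Let $\Omega$ be a bounded $C^{2,\alpha}$ domain of any volume, and let $k>0$, $k\ne1$. A measurable set $D$ with $\overline D\subset\Omega$ is a *$k$-core* of $\Omega$ if the problem
$$-\operatorname{div}(\sigma\nabla u)+\beta u=1\ \text{ in }\Omega,\qquad u=0,\quad\partial_nu=-d\ \text{ on }\partial\Omega,$$
with $\sigma=k$ on $D$ and $\sigma=1$ elsewhere, has a solution for some constant $d>0$. The core is *regular* if it is a connected open set of class $C^{2,\alpha}$.

Theorem 3 of [C1] (see also [CMS]) asserts that every $C^{2,\alpha}$ domain close to $B_1$ has a regular core close to $B_R$. This statement needs a correction. By Kinderlehrer and Nirenberg [KN, Theorem 2], the equation $-\Delta u+\beta u=1$ near $\partial\Omega$, together with $u=0$ and $|\nabla u|=d>0$ on $\partial\Omega$, forces $\partial\Omega$ to be analytic. Analyticity is also noted in [C3]. The linearized operator used in [C1] is injective, but it is smoothing and hence not onto.

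The other existence results I know perturb a given solution, usually concentric balls, and solve for $\Omega$ [CY, C4]. For a prescribed domain other than a ball, [CPY] gives nonexistence near the one-phase regime.

**Theorem B.** *Let $\Omega$ be a bounded domain with analytic boundary, of any topology.*

*(a) $\Omega$ has a regular $k$-core for all sufficiently large $k$ and all sufficiently small $k$. Hence a $C^{2,\alpha}$ domain has a core for some $k$ if and only if its boundary is analytic.*

*(b) Fix $k\neq1$, $R\in(0,1)$ and $\varepsilon>0$. If $\partial\Omega$ is a sufficiently small $C^{1,\alpha}$ graph over $\partial B_1$, then $\Omega$ has a regular $k$-core with $|D\triangle B_R|<\varepsilon$.*

*(c) Let $\beta=0$. There is $K(\Omega)\in[1,\infty)$ such that $\Omega$ has a regular $k$-core if $\max(k,1/k)>K(\Omega)$, and no $k$-core if $\max(k,1/k)<K(\Omega)$. Moreover, $K(\Omega)=1$ exactly for balls.*

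Part (b) is a corrected form of [C1, Theorem 3]. It requires no smallness in any analytic norm. The cores we construct have finitely many spherical holes, so $\Omega\setminus\overline D$ is in general disconnected, and closeness to $B_R$ is in measure. We do not decide the endpoint case in (c).

## 2. Proof of Theorem A

In this section $C$ depends only on $N$. Put
$$P_s=N\omega s^{N-1},\qquad I(V)=N\omega^{1/N}V^{1-1/N},\qquad \nu=\tfrac{N-1}2 .$$
We use the isoperimetric inequality $P(U)\ge I(|U|)$ and its quantitative form [FMP]: if $|U|=\omega s^N$, then
$$\min_y|U\triangle B_s(y)|\le Cs^N\big(P(U)/P_s-1\big)^{1/2}.\tag{1}$$

### 2.1 An identity for the deficit

Let $\rho=1/\sigma$ and $\rho_*(|x|)=1/\sigma^*(x)$, so that $\rho_*$ is nondecreasing. Solving the radial problem gives
$$T:=N^2E(\sigma^*,B_1)=\int_0^1\rho_*(s)s^2P_s\,ds.$$
Let $u\in H^1_0(\Omega)$ solve $-\operatorname{div}(\sigma\nabla u)=N$, extend it by zero, and put $q=\sigma|\nabla u|$. Then $u\ge0$ and $\int\rho q^2=(1-\delta)T$.

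Write the Schwarz rearrangement of $u$ as $u^*(x)=\tau(|x|)$. Since $u^*\in H^1(\mathbb R^N)$, the function $\tau$ is locally absolutely continuous on $(0,\infty)$ and vanishes on $[1,\infty)$. Put $g=-\tau'\ge0$.

By Ryff's theorem [BS, Chapter 2, §7], there is a measurable $r:\Omega\to(0,1)$ such that $u=\tau(r)$ a.e. and the sets $U_s=\{r<s\}$ have volume $\omega s^N$. Set $r=1$ outside $\Omega$. Disintegrating Lebesgue measure along $r$ gives probability averages $\langle\cdot\rangle=\langle\cdot\rangle_s$ with
$$\int_\Omega h(x,r(x))\,dx=\int_0^1\langle h(\cdot,s)\rangle_sP_s\,ds .$$

Suppose that $m$ is measurable and $w=\tau(m)\in H^1(\mathbb R^N)$. If $g(s)>0$, then $\{w>\tau(s)\}=\{m<s\}$. Also $\nabla w=0$ a.e. on each level set of $w$. So for $0<s_1<s_2<1$ the coarea formula gives, with $0\cdot\infty=0$,
$$\int_{\{s_1\le m<s_2\}}|\nabla w|=\int_{s_1}^{s_2}g(s)\,P(\{m<s\})\,ds.\tag{2}$$

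Take $m=r$ in (2). Also test the equation with $\int_{s_1}^{s_2}g(s)1_{U_s}\,ds$, which is a truncation of $u$. For a.e. $s$ this yields
$$\langle\rho q\rangle=g\,P(U_s)/P_s,\qquad\langle\rho q^2\rangle=sg.$$
Consequently
$$b(s):=s^2\langle\rho\rangle-sg=\langle\rho(q-s)^2\rangle+2sg\Big(\frac{P(U_s)}{P_s}-1\Big),\tag{3}$$
and both terms on the right are nonnegative.

For $\lambda>0$ define $R_\lambda\in[0,1]$ by $|\Omega\cap\{\rho\le\lambda\}|=\omega R_\lambda^N$, and put
$$\phi_\lambda(s)=\big\langle|1_{\{\rho>\lambda\}}-1_{\{\rho_*(s)>\lambda\}}|\big\rangle_s\in[0,1].$$
The function $1_{\{\rho>\lambda\}}-1_{\{\rho_*(r)>\lambda\}}$ has zero integral on $\Omega$. Its product with $r^2-R_\lambda^2$ is nonnegative. We have $\int bP_s\,ds=\int_\Omega\rho r^2-(1-\delta)T$ and $T=\int_\Omega\rho_*(r)r^2$. The layer-cake formula therefore gives
$$\delta T=\int_0^1bP_s\,ds+\int_0^\infty\!\!\int_0^1\phi_\lambda(s)\,|s^2-R_\lambda^2|\,P_s\,ds\,d\lambda .\tag{4}$$
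In particular $\delta\ge0$.

Define the relative errors
$$a(s)=\frac{\langle|\rho-\rho_*(s)|\rangle}{\rho_*(s)}=\frac1{\rho_*(s)}\int_0^\infty\phi_\lambda(s)\,d\lambda,\qquad\hat b=\frac b{s^2\rho_*},\qquad e=\min\big\{2,\ 8\big(a+\hat b^{1/2}\big)\big\}.$$

### 2.2 Propagation of asymmetry

**Lemma 1.** *Fix any $y\in\mathbb R^N$ and let $f(s)=|U_s\setminus B_s(y)|$. Then $f$ is Lipschitz on $[0,1]$, and for a.e. $s$,*
$$\frac\nu sf-eP_s\le f'\le\frac Nsf+eP_s .$$

*Proof.* The families $U_s$ and $B_s(y)$ are increasing and have volume $\omega s^N$, so $f$ is Lipschitz.

Let $m(x)$ be either the maximum or the minimum of $r(x)$ and $|x-y|$. Then $V(s)=|\{m<s\}|$ equals $\omega s^N-f(s)$ or $\omega s^N+f(s)$, respectively. Since $I$ is concave and $0\le f\le\omega s^N$,
$$I(\omega s^N-f)\ge P_s-\frac Nsf,\qquad I(\omega s^N+f)\ge P_s+I'(2\omega s^N)f\ge P_s+\frac\nu sf .$$
It therefore suffices to prove, in both cases, that
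$$V'\ge I(V)-eP_s.\tag{5}$$

The function $w=\tau(m)$ is the minimum or the maximum of $u$ and $u^*(\cdot-y)$, so it lies in $H^1$. We have $\nabla w=\nabla u$ a.e. where $m=r$, and $|\nabla w|=g(|x-y|)$ a.e. where $m=|x-y|$. By (2) and the isoperimetric inequality, for every rational $\gamma\ge0$,
$$\int_{s_1}^{s_2}g\,I(V)\,ds\le\gamma\big(V(s_2)-V(s_1)\big)+\int_{s_1}^{s_2}\big[\langle(|\nabla u|-\gamma)_+\rangle+(g-\gamma)_+\big]P_s\,ds .$$
Differentiate at a common Lebesgue point $s$, and then let $\gamma\to g(s)$. This gives
$$g\,I(V)\le gV'+\langle(|\nabla u|-g)_+\rangle P_s.\tag{6}$$

If $e(s)=2$, then (5) holds because $V'\ge0$ and $I(V)\le2P_s$.

Otherwise $a+\hat b^{1/2}<1/4$, and so
$$g=s\langle\rho\rangle-b/s\ge s\rho_*(1-a-\hat b)\ge s\rho_*/2 .$$
Write $|\nabla u|-g=\rho(q-s)+s(\rho-\langle\rho\rangle)+b/s$. By (3) and Cauchy–Schwarz,
$$\langle(|\nabla u|-g)_+\rangle\le\sqrt{\langle\rho\rangle b}+2s\rho_*a+b/s\le2s\rho_*\big(a+\hat b^{1/2}\big)\le ge .$$
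Dividing (6) by $g$ gives (5). ∎

The inequalities of Theorem A are trivial for $\delta\ge1/100$, since the expressions in braces are at most $C$. So fix $\ell$ with $\sqrt\delta<\ell\le1/10$. We will bound those expressions by $C\ell^2$ for a suitable $y$. Letting $\ell\downarrow\sqrt\delta$ then proves both inequalities.

Since $P_s\le N\omega s$, for all $t\in\mathbb R$ and $h>0$ we have
$$\int_{\{s\in(0,1):\,|s^2-t|\le h\}}P_s\,ds\le Ch.\tag{7}$$

**Lemma 2.** *If $0<R<1$ and $\rho_*\ge\mu>0$ on $(R,1)$, then*
$$\int_R^1\min(a,1)P_s\,ds\le C\ell\sqrt{T/\mu},\qquad\int_R^1(R/s)^\nu\,\hat b^{1/2}P_s\,ds\le C\ell R^{\frac{N-2}2}\sqrt{T/\mu}.$$

*Proof.* The second estimate follows from Cauchy–Schwarz, (4), and the identity
$$\int_R^\infty(R/s)^{N-1}s^{-2}P_s\,ds=N\omega R^{N-2}.$$

For the first, let $\mu_i=2^i\mu$ and $h_i=\ell\sqrt{T/\mu_i}$ for $i\ge0$. Let $J_i$ be the interval $\{s\in(R,1):\mu_i\le\rho_*(s)<2\mu_i\}$.

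The points $s\in J_i$ for which $s^2$ is within $h_i$ of the square of an endpoint contribute at most $Ch_i$, by (7). For the other $s\in J_i$, the condition $|s^2-R_\lambda^2|\le h_i$ places $R_\lambda$ in the interior of $J_i$, which forces $\mu_i\le\lambda\le2\mu_i$.

Apply (7) to the pairs $(s,\lambda)$ satisfying this condition, and (4) to the remaining pairs. We obtain
$$\int_{J_i}\min(a,1)P_s\,ds\le Ch_i+\frac1{\mu_i}\Big(C\mu_ih_i+\frac{\delta T}{h_i}\Big)\le Ch_i .$$
Now sum over $i$. ∎

### 2.3 The outer set

Define
$$s_0=\sup\{s\in(0,1):\ \omega s^{N+2}\rho_*(s)\le T/4\},\qquad\lambda_0=\rho_*(s_0-).$$
Since $T\ge\rho_*(\frac12)\int_{1/2}^1s^2P_s\,ds\ge\frac{15}{32}\omega\rho_*(\frac12)$, we have $s_0\ge1/2$. Also $\lambda_0\int_0^{s_0}s^2P_s\,ds\le T/4$, which implies $s_0<1$.

On $(s_0,1)$ we have $\rho_*\ge T/(4\omega)$. Lemma 2 and the bound $e\le2$ therefore give
$$\int_{s_0-\ell}^1eP_s\,ds\le C\ell.\tag{8}$$

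Next we find a nearly round set $U_s$ in this range. If $s<s_0-\ell$ and $\lambda\ge\lambda_0$, then $R_\lambda\ge s_0$, so $R_\lambda^2-s^2\ge\ell/2$. For such $s$, (3) gives
$$sg\le s^2\langle\rho\rangle\le s^2\lambda_0+\int_{\lambda_0}^\infty\phi_\lambda(s)\,d\lambda .$$
By (4) it follows that $\int_0^{s_0-\ell}sgP_s\,ds\le T/4+2\delta T/\ell$. The integral over $(0,1)$ equals $(1-\delta)T$. Hence
$$\int_{s_0-\ell}^1sgP_s\,ds\ge T/2 .$$
On the other hand, (3) and (4) give
$$\int_0^1\Big(\frac{P(U_s)}{P_s}-1\Big)\,sgP_s\,ds\le\delta T/2 .$$
So there is $s_1\in(s_0-\ell,1)$ with $P(U_{s_1})/P_{s_1}-1\le\ell^2$.

By (1) we can choose $y$ with $f(s_1)\le C\ell$. We keep this $y$ from now on. Lemma 1 gives $(s^{-N}f)'\le s^{-N}eP_s$. Since $s_1\ge2/5$, (8) yields
$$|\Omega\triangle B_1(y)|=2f(1)\le C\ell.\tag{9}$$

### 2.4 The conductivity

Lemma 1 also gives $(s^{-\nu}f)'\ge-s^{-\nu}eP_s$. If $\rho_*\ge\mu$ on $(R,1)$, integration and Lemma 2 show that
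$$f(R)\le R^\nu f(1)+8\int_R^1\min(a,1)P_s\,ds+C\ell R^{\frac{N-2}2}\sqrt{T/\mu}.\tag{10}$$

*Proof of (a).* Let $\Lambda=\|\rho\|_\infty$, so that $T\le\omega\Lambda$. Split according to whether $|s^2-R_\lambda^2|\le\ell$, and use (7) and (4):
$$\|\rho-\rho_*(r)\|_{L^1(\Omega)}=\int_0^\Lambda\!\!\int_0^1\phi_\lambda P_s\,ds\,d\lambda\le C\ell\Lambda+\delta T/\ell\le C\ell\Lambda .$$
By (9), (10) and Lemma 2 with $\mu=\lambda$, we have $f(R_\lambda)\le C\ell(1+\sqrt{T/\lambda})$. The layer-cake formula then gives
$$\big\|\rho_*(r)1_\Omega-\rho_*(|\cdot-y|)1_{B_1(y)}\big\|_{L^1}\le2\int_0^\Lambda\big(f(1)+f(R_\lambda)\big)\,d\lambda\le C\ell\Lambda .$$
Together with (9), these two estimates prove (a).

*Proof of (b).* Normalize $\sigma_s=1$ and put $\kappa=1/\sigma_c<1$. Then $T\le\omega$, and (4) gives
$$(1-\kappa)\int_{D\triangle U_R}|r^2-R^2|\le\omega\ell^2.$$
Let $M=|U_R\setminus D|=|D\setminus U_R|$. The set $\{R-M/(2P_R)\le r<R\}$ has measure at most $M/2$. So the last integral is at least $RM^2/(4P_R)$, and
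$$M\le C\ell\,(1-\kappa)^{-1/2}R^{\frac{N-2}2}.$$
On $(R,1)$ we have $\rho_*=1$, and $\int_R^1aP_s\,ds=(1-\kappa)M$. Hence (9) and (10) give
$$|D\triangle B_R(y)|\le2M+2f(R)\le C\ell\,(1-\kappa)^{-1/2}R^{\frac{N-2}2}.$$
Together with (9), this proves the inequality in (b).

### 2.5 Optimality

*The exponents.* Let $L=\operatorname{diag}(1+\eta,(1+\eta)^{-1},1,\dots,1)$, $\Omega=LB_1$ and $D=LB_R$. Testing with the radial solution composed with $L^{-1}$ gives
$$\delta\le\operatorname{tr}(L^{-2})/N-1\le C\eta^2.$$
Each of the two ellipsoids has distance of order $\eta$, in measure, from the family of balls. So neither exponent can be lowered.

*The weight.* Let $\Omega=B_1$ and $D=B_R(\eta e_1)$, with $0<\eta<R\le1/3$. Choose $\zeta\in C_c^\infty(B_{3R})$ with $\zeta=x_1$ on $B_{2R}$ and $|\nabla\zeta|\le C$. Put
$$w=\tfrac12(1-|x|^2)-\tfrac{1-\kappa}2\big(R^2-|x-\eta e_1|^2\big)_++(1-\kappa)\eta\zeta .$$
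Then $\sigma\nabla w+x$ vanishes in $D$ and equals $(1-\kappa)\eta\nabla\zeta$ elsewhere. Therefore
$$N^2E\ge2N\!\int w-\int\sigma|\nabla w|^2=\int\rho|x|^2-\int\rho|\sigma\nabla w+x|^2\ge T-C(1-\kappa)R^N\eta^2 .$$
Here $T\ge1/C$, so $\delta\le C(1-\kappa)R^N\eta^2$.

Suppose that (b) holds with a weight $W$ and a dimensional constant. Every $y$ is at distance at least $\eta/2$ from $0$ or from $\eta e_1$. Hence
$$\min(1,WR^{2N-2})\le C(1-\kappa)R^N.$$
When $(1-\kappa)R^N$ is small, this forces $W\le C(1-\kappa)R^{2-N}$. ∎

## 3. Proof of Theorem B

The notation of Section 2 is no longer in force. We first solve a relaxed problem, in the spirit of Murat and Tartar, and approximate its solution by two-phase media. We then remove the approximation error exactly by moving one interface.

### 3.1 From relaxed solutions to regular cores

For $\theta\in[0,1]$ and $\xi,p\in\mathbb R^N$, put
$$m_+(\theta)=1-\theta+\theta k,\qquad m_-(\theta)=(1-\theta+\theta/k)^{-1},\qquad Q_\theta(\xi,p)=(p-m_-\xi)\cdot(p-m_+\xi).$$
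Note that $m_-<m_+$ for $0<\theta<1$.

We use two standard facts from homogenization [Al, Chapters 1–2].

**(H1)** On matrix fields with fixed ellipticity bounds, H-convergence is compact, metrizable and local. It is implied by a.e. convergence. It implies weak $H^1$ convergence of the solutions of Dirichlet problems.

**(H2)** Let $\vartheta(x)\in[0,1]$ and the unit vector $\nu(x)$ be measurable. Then there are characteristic functions $\chi_j\rightharpoonup^*\vartheta$ such that $(1+(k-1)\chi_j)\mathrm{Id}$ H-converges to the field of laminates
$$A=m_+(\vartheta)\,\mathrm{Id}-\big(m_+(\vartheta)-m_-(\vartheta)\big)\,\nu\otimes\nu .$$

**Proposition 3.** *Let $\partial\Omega$ be analytic. Suppose that $v\in H^1_0(\Omega)$, $p\in L^2(\Omega;\mathbb R^N)$, a measurable $\theta:\Omega\to[0,1]$ and $d>0$ satisfy:*

1. *$-\operatorname{div}p+\beta v=1$ in $\Omega$, and $Q_\theta(\nabla v,p)\le0$ a.e.;*
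2. *near $\partial\Omega$, $\theta$ is constant and $v,p$ are smooth up to the boundary;*
3. *on $\partial\Omega$, $p\cdot n=-d$ and $Q_\theta(\nabla v,p)<0$.*

*Then for each $\varepsilon>0$ there is a regular $k$-core $D$ with*
$$|D\triangle\{\theta=1\}|\le\int_{\{\theta<1\}}\theta+\varepsilon .$$

*Proof.* **Step 1: two exact layers.** Let $t=\operatorname{dist}(\cdot,\partial\Omega)$. Fix $h>0$ so that on the collar $\{0\le t\le2h\}$ the functions $t,v,p$ are smooth, $\theta$ is constant and $Q_\theta(\nabla v,p)<0$.

By the Cauchy–Kovalevskaya theorem, there is an analytic $U$ near $\partial\Omega$ with
$$-\Delta U+\beta U=1,\qquad U=0,\quad\partial_nU=-d\ \text{ on }\partial\Omega .$$
For small $c>0$, the level set $\Gamma=\{U=c\}$ is analytic and bounds a domain $G\Subset\Omega$. The same theorem gives an analytic $W$ near $\Gamma$ with
$$-k\Delta W+\beta W=1,\qquad W=c,\quad k\nabla W=\nabla U\ \text{ on }\Gamma .$$
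For $c'>c$ close to $c$, the level set $\Gamma'=\{W=c'\}$ bounds a domain $G'\Subset G$.

Take first $c$ and then $c'-c$ small. Then $\Gamma'$ is as close to $\partial\Omega$, and $k\partial_nW|_{\Gamma'}$ as close to $-d$, as we wish in any fixed $C^m$ norm. We may also assume $|\Omega\setminus G'|<\varepsilon/2$.

On $S=G'\cap\{t<h\}$ choose a $C^2$-small function $\zeta$ with $\zeta=c'-v$ on $\Gamma'$ and $\zeta=0$ on $\{t=h\}$. Consider the problem
$$\Delta\psi=\beta\zeta\ \text{ in }S,\qquad\partial_n\psi=k\partial_nW-p\cdot n\ \text{ on }\Gamma',\qquad\partial_n\psi=0\ \text{ on }\{t=h\}.$$
There is one compatibility condition on each component of $S$.

- If $\beta>0$, we meet it by adding to $\zeta$ a small multiple of a fixed bump function in that component.
- If $\beta=0$, it holds automatically. Indeed, the field equal to $\nabla U$ in $\Omega\setminus G$ and to $k\nabla W$ in $G\setminus G'$ has the same divergence as $p$. It also has the same normal component on $\partial\Omega$.

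The domains $S$ converge smoothly to a fixed collar. By the Schauder estimates, $\nabla\psi$ is therefore uniformly small. Define
$$(\tilde v,\tilde p)=\begin{cases}(W,k\nabla W)&\text{in }G\setminus G',\\(v+\zeta,\ p+\nabla\psi)&\text{in }S,\\(v,p)&\text{in }\{t\ge h\}.\end{cases}$$
Traces and normal fluxes match across the interfaces. Thus $\tilde v\in H^1(G)$ and $-\operatorname{div}\tilde p+\beta\tilde v=1$ in $G$. Since the inequality was strict on the collar, we still have $Q_\theta(\nabla\tilde v,\tilde p)\le0$ in $G'$.

**Step 2: approximation by two phases.** Since $Q_0\ge0$, the function $s\mapsto Q_s(\nabla\tilde v(x),\tilde p(x))$ has a zero in $[0,\theta(x)]$ for a.e. $x\in G'$. Let $\vartheta(x)$ be the largest such zero; it is measurable. Since $Q_1\ge0$, we have $\vartheta=1$ wherever $\theta=1$.

Put $Z=m_+(\vartheta)\nabla\tilde v-\tilde p$. The equation $Q_\vartheta=0$ reads
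$$|Z|^2=(m_+-m_-)\,Z\cdot\nabla\tilde v .$$
Take $\nu=Z/|Z|$ where $Z\ne0$, and a measurable unit vector $\nu\perp\nabla\tilde v$ elsewhere. The laminate $A$ of (H2) then satisfies $A\nabla\tilde v=\tilde p$.

By Vitali's covering theorem, any measurable subset of $G'$ can be approximated in measure by finite unions of disjoint closed balls in $G'$. So (H1), (H2) and a diagonal argument give such unions $F_j$ with $1_{G'\setminus F_j}\rightharpoonup^*\vartheta$, and such that
$$\sigma_j=\begin{cases}1&\text{on }F_j\\k&\text{elsewhere}\end{cases}\qquad\text{H-converges to}\qquad\sigma_\infty=\begin{cases}A&\text{on }G'\\k\,\mathrm{Id}&\text{elsewhere.}\end{cases}$$
Moreover, $\tilde v$ solves $-\operatorname{div}(\sigma_\infty\nabla\tilde v)+\beta\tilde v=1$ in $G$.

Let $\Sigma=\{W=(c+c')/2\}$. It bounds a domain $G''$ with $G'\Subset G''\Subset G$, and $n$ on $\Sigma$ denotes the normal pointing out of $G''$. For $j\le\infty$ and $\varphi\in C^{2,\alpha}(\Sigma)$, let $w_j^\varphi$ solve
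$$-\operatorname{div}(\sigma_j\nabla w)+\beta w=1\ \text{ in }G'',\qquad w=W+\varphi\ \text{ on }\Sigma .$$
Put $\Lambda_j\varphi=k\partial_n(w^\varphi_j-W)\in C^{1,\alpha}(\Sigma)$. These maps are continuous and affine, and $\Lambda_\infty0=0$. We claim that
$$\Lambda_j\to\Lambda_\infty\quad\text{uniformly on bounded sets.}\tag{11}$$

Let $(\varphi_j)$ be bounded. It is precompact in $H^{1/2}(\Sigma)$, so (H1) gives $w_j^{\varphi_j}-w_\infty^{\varphi_j}\to0$ in $L^2(G'')$. This difference vanishes on $\Sigma$ and solves $-k\Delta w+\beta w=0$ in $G''\setminus\overline{G'}$. By boundary estimates it tends to zero in $C^{2,\alpha}$ near $\Sigma$. This proves (11).

**Step 3: exact correction.** Let $L=G\setminus\overline{G''}$. For small $f\in C^{2,\alpha}(\Gamma)$ put
$$\Phi_f=\mathrm{id}+\chi\,(fn)\circ\pi .$$
Here $\pi$ is the projection onto $\Gamma$, and $\chi$ is a cutoff equal to $1$ near $\Gamma$ and supported in a thin neighbourhood disjoint from $\overline{G''}$.

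Let $\Gamma_f=\Phi_f(\Gamma)$, with normal $n_f$, and let $G_f=\Phi_f(G)$. For $z\in C^{2,\alpha}(\overline L)$ put $z_f=z\circ\Phi_f^{-1}$. Let $X=k\nabla W-\nabla U$. We solve
$$\begin{aligned}-k\Delta z_f+\beta z_f&=0&&\text{in }\Phi_f(L),\\ z_f+W-U&=0&&\text{on }\Gamma_f,\\ (k\nabla z_f+X)\cdot n_f-\mu&=0&&\text{on }\Gamma_f,\\ k\partial_nz-\Lambda_j(z|_\Sigma)&=0&&\text{on }\Sigma .\end{aligned}\tag{12}$$
If $\beta>0$ we set $\mu=0$. If $\beta=0$, then $\mu\in\mathbb R$ is an additional unknown.

Pulled back by $\Phi_f$, the left-hand sides define a $C^1$ map $\mathcal F_j(z,f,\mu)$ near the origin, with values in
$$C^{0,\alpha}(\overline L)\times C^{2,\alpha}(\Gamma)\times C^{1,\alpha}(\Gamma)\times C^{1,\alpha}(\Sigma).$$
We have $\mathcal F_\infty(0)=0$. The difference $\mathcal F_j-\mathcal F_\infty$ is affine, so by (11) it tends to zero in $C^1$.

On $\Gamma$ we have $X=0$. Hence $n\cdot(DX)n=\operatorname{div}X=\beta(W-U)=0$ there. It follows that
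$$\mathcal F_\infty'(0)(z,f,\mu)=\big(-k\Delta z+\beta z,\ \ z+f\,\partial_n(W-U),\ \ k\partial_nz-\mu,\ \ k\partial_nz-\Lambda_\infty z\big).$$

This operator has a bounded right inverse $\mathcal R$. Given data $(y_1,y_2,y_3,y_4)$, use the Lax–Milgram theorem to find $z\in H^1(G)$ with
$$\int_G(\sigma_\infty\nabla z\cdot\nabla\varphi+\beta z\varphi)=\int_Ly_1\varphi+\int_\Gamma(y_3+\mu)\varphi-\int_\Sigma y_4\varphi\qquad\text{for all }\varphi\in H^1(G).$$
When $\beta=0$, choose $\mu$ so that the right side vanishes for $\varphi=1$, and normalize $\int_Gz=0$.

The coefficient is constant near $\overline L$. So the Schauder estimates for Neumann and transmission problems bound $z$ in $C^{2,\alpha}(\overline L)$. This solves the first, third and fourth equations. The second equation then determines $f\in C^{2,\alpha}(\Gamma)$, because
$$\partial_n(W-U)=(1/k-1)\,\partial_nU\ne0\quad\text{on }\Gamma.$$

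For large $j$, the map $y\mapsto y-\mathcal F_j(\mathcal Ry)$ is a contraction of a small closed ball about $0$ into itself. Its fixed point gives a solution of (12).

Define $u=U$ in $\Omega\setminus G_f$, $u=W+z_f$ in $\Phi_f(L)$, and $u=w_j^{z|_\Sigma}$ in $G''$. If $\beta=0$, hypotheses 1 and 3 give $dP(\Omega)=|\Omega|$. By the divergence theorem, the flux through $\Gamma_f$ computed from either side then equals $-|G_f|$. Hence $\mu=0$ in this case too.

Thus $u$ solves the overdetermined problem with $D=G_f\setminus F_j$. This set is a $C^{2,\alpha}$ domain with finitely many disjoint closed balls removed, so it is a regular core.

Finally, $\{\theta=1\}\subset G'$, because $Q_1\ge0$ excludes $\theta=1$ on the collar. By weak-$*$ convergence,
$$\big|(G'\setminus F_j)\triangle\{\theta=1\}\big|\to\int_{G'\cap\{\theta<1\}}\vartheta\le\int_{\{\theta<1\}}\theta .$$
This gives the measure estimate for large $j$. ∎

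### 3.2 Proof of (a)

Let $\eta=\min(t/h,1)$ and $\theta\equiv1/4$. We take $v=\lambda\eta z$ and $p=\nabla z$, where $\lambda>0$ and
$$-\Delta z+\beta\lambda\eta z=1\ \text{ in }\Omega,\qquad\partial_nz=-d\ \text{ on }\partial\Omega .\tag{13}$$
We must choose $h,\lambda,d$ so that (13) is solvable and $Q_\theta(\nabla v,p)$ has the required sign. On $\{t>h\}$ we have $\nabla v=\lambda p$. On $\{t<h\}$,
$$p\cdot\nabla v=\lambda\big(\eta|\nabla z|^2+h^{-1}z\,\nabla z\cdot\nabla t\big).\tag{14}$$
Let $z_0$ be a solution, positive on $\overline\Omega$, of $-\Delta z_0=1$ with $\partial_nz_0=-d_0$, where $d_0=|\Omega|/P(\Omega)$.

*Large $k$.* Fix a small $h$ such that $\nabla z_0\cdot\nabla t>0$ on $\{0\le t\le h\}$. The map $(z,d)\mapsto(-\Delta z,\ \partial_nz+d,\ \int z)$ is an isomorphism between the usual Schauder spaces. So for small $\lambda$, problem (13) has a solution $(z,d)$ close to $(z_0,d_0)$.

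By (14), there is $C$ independent of $\lambda$ with
$$p\cdot\nabla v\ge\lambda|p|^2/C,\qquad|\nabla v|\le C\lambda|p|\qquad\text{in }\Omega.$$
Fix $\lambda$ so small that $p\cdot\nabla v\ge2|\nabla v|^2$. We also have $|p|\le M|\nabla v|$ for some $M$. Since $m_-\le4/3$ and $m_+\ge k/4$,
$$Q_\theta(\nabla v,p)\le\big(M^2-2m_++\tfrac43m_+\big)|\nabla v|^2\le(M^2-k/6)|\nabla v|^2 .$$
Proposition 3 applies for $k>6M^2$.

*Small $k$.* Take $\lambda=2$. If $\beta=0$, take $(z,d)=(z_0,d_0)$.

If $\beta>0$, fix $d>0$ so small that the solution $z_1$ of $-\Delta z_1+2\beta z_1=1$, $\partial_nz_1=-d$, is positive on $\overline\Omega$. For $s>N$, multiplication by $1-\eta$ tends to zero in norm as an operator $W^{2,s}\to L^s$ when $h\to0$. So (13) has a solution $z$ that tends to $z_1$ in $C^1(\overline\Omega)$.

In either case $z\,\nabla z\cdot\nabla t$ has a positive lower bound on $\{t<h\}$, uniformly for small $h$. By (14) we can fix $h$ so that $p\cdot\nabla v\ge2|p|^2$ and $|\nabla v|\le M|p|$ in $\Omega$, for some $M$.

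For $k<1$ we have $3/4\le m_+\le1$ and $m_-\le4k$. Therefore
$$Q_\theta(\nabla v,p)\le\big(-\tfrac12+4kM^2\big)|p|^2 .$$
Proposition 3 applies for $k<1/(8M^2)$.

The necessity of analyticity was recalled in Section 1.2. ∎

### 3.3 Proof of (b)

Fix $\theta_0\in(0,1)$ with $\theta_0|B_2|<\varepsilon/2$, and fix $m$ with $m_-(\theta_0)<m<m_+(\theta_0)$. Let $S=\Omega\setminus\overline{B_R}$. Put $(\theta,\sigma_0)=(1,k)$ on $B_R$ and $(\theta,\sigma_0)=(\theta_0,m)$ on $S$.

Let $v\in H^1_0(\Omega)$ solve $-\operatorname{div}(\sigma_0\nabla v)+\beta v=1$, and let $-d$ be the mean of $m\partial_nv$ on $\partial\Omega$. Let $\psi$ be harmonic in $S$, with
$$\partial_n\psi=-d-m\partial_nv\ \text{ on }\partial\Omega,\qquad\partial_n\psi=0\ \text{ on }\partial B_R .$$
Set $p=\sigma_0\nabla v+1_S\nabla\psi$. Then $-\operatorname{div}p+\beta v=1$ in $\Omega$, $p\cdot n=-d$ on $\partial\Omega$, and $Q_1(\nabla v,p)=0$ on $B_R$.

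If $\Omega=B_1$, then $v$ is radial and $\nabla\psi=0$. In that case $v'<0$ on $[R,1]$, because $\beta v<1$ by the maximum principle.

For $\Omega$ near $B_1$, pull back by a diffeomorphism that is $C^{1,\alpha}$-close to the identity and equals the identity near $\overline{B_R}$. The $C^{1,\alpha}$ estimates for divergence-form equations show that, as $\Omega\to B_1$, both $d$ and $\inf_S|\nabla v|$ stay bounded below by a positive constant, while $\|\nabla\psi\|_\infty\to0$.

Now $Q_{\theta_0}(\xi,m\xi)=(m-m_-)(m-m_+)|\xi|^2<0$ for $\xi\ne0$. Hence $Q_{\theta_0}(\nabla v,p)<0$ on $\overline S$ when $\Omega$ is close enough to $B_1$. Apply Proposition 3 with $\varepsilon/2$. ∎

### 3.4 Proof of (c)

Let $K(\Omega)$ be the infimum of $\max(k_0,1/k_0)$ over those $k_0\ne1$ for which $\Omega$ has a $k_0$-core. It is finite by (a), and nonexistence below it holds by definition.

Suppose $\max(k,1/k)>K(\Omega)$. Choose a $k_0$-core with $\max(k_0,1/k_0)<\max(k,1/k)$, with conductivity $\sigma$ and solution $u$. There is $\lambda>0$ such that both $\lambda$ and $\lambda k_0$ lie strictly between $1$ and $k$.

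Put $v=u/\lambda$ and $p=\sigma\nabla u=\lambda\sigma\nabla v$. On each phase choose a constant $\theta\in(0,1)$ with $\frac12(m_-(\theta)+m_+(\theta))=\lambda\sigma$. Then
$$Q_\theta(\nabla v,p)=-\tfrac14(m_+-m_-)^2|\nabla v|^2,$$
and Proposition 3 gives a regular $k$-core.

A ball has concentric cores for every $k$, so $K=1$ for balls. Conversely, suppose $K(\Omega)=1$. Then there are solutions $u_j\in H_0^1(\Omega)$ with $\sigma_j\to1$ uniformly. They satisfy
$$\int_\Omega\sigma_j\nabla u_j\cdot\nabla\varphi=\int_\Omega\varphi-\frac{|\Omega|}{P(\Omega)}\int_{\partial\Omega}\varphi\qquad\text{for all }\varphi\in H^1(\Omega).$$
Passing to the limit shows that the one-phase torsion function of $\Omega$ has constant normal derivative. By Serrin's theorem [S], $\Omega$ is a ball. (For a quantitative form of this last implication, see [CPY].) ∎

## References

[AB] V. Amato, L. Barbato, *On the stability of the annulus for the torsion of multiply connected domains*, arXiv:2506.07592.

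[Al] G. Allaire, *Shape Optimization by the Homogenization Method*, Springer, 2002.

[ALM] P. Acampora, J. Lamboley, I. Mazari-Fouquer, *Sharp stability for the Talenti inequality*, arXiv:2610.31369.

[AT] A. Alvino, G. Trombetti, *Sulle migliori costanti di maggiorazione per una classe di equazioni ellittiche degeneri*, Ricerche Mat. 27 (1978).

[BDV] L. Brasco, G. De Philippis, B. Velichkov, *Faber–Krahn inequalities in sharp quantitative form*, Duke Math. J. 164 (2015).

[BS] C. Bennett, R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.

[C1] L. Cavallina, *Analysis of two-phase shape optimization problems by means of shape derivatives*, PhD thesis, arXiv:1904.10690.

[C2] L. Cavallina, *Stability analysis of the two-phase torsional rigidity near a radial configuration*, arXiv:1801.06298.

[C3] L. Cavallina, *A miscellanea of qualitative and symmetry properties of the solutions to the two-phase Serrin's problem*, arXiv:2411.00320.

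[C4] L. Cavallina, *How to construct parametrized families of free boundaries near nondegenerate solutions*, arXiv:2109.12559.

[CMS] L. Cavallina, R. Magnanini, S. Sakaguchi, *Two-phase heat conductors with a surface of the constant flow property*, arXiv:1801.01352.

[CPY] L. Cavallina, G. Poggesi, T. Yachimura, *Quantitative stability estimates for a two-phase Serrin-type overdetermined problem*, arXiv:2107.05889.

[CY] L. Cavallina, T. Yachimura, *On a two-phase Serrin-type problem and its numerical computation*, ESAIM Control Optim. Calc. Var. 26 (2020), article 65.

[FMP] N. Fusco, F. Maggi, A. Pratelli, *The sharp quantitative isoperimetric inequality*, Ann. of Math. 168 (2008).

[GMR] A. Guerra, J. M. Machado, J. P. G. Ramos, *On the effective sharp stability of the Faber–Krahn inequality*, arXiv:2609.07772.

[KN] D. Kinderlehrer, L. Nirenberg, *Regularity in free boundary problems*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 4 (1977), 373–391.

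[S] J. Serrin, *A symmetry problem in potential theory*, Arch. Rational Mech. Anal. 43 (1971), 304–318.
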